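\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand{\bdd}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}_3}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}

\begin{document}

\title{Thin position can have quadratically many handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq 400$ we construct a closed hyperbolic 3--manifold of Heegaard genus $g$ in which every Scharlemann--Thompson thin decomposition has at least $g^2/800$ one-handles. Thus thin position does not approximate Heegaard genus to within any constant factor. The manifolds are double branched covers of alternating knots of bridge number $g+1$, and every position of these knots that minimizes trunk has more than $g^2/800$ maxima.
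\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways to make a handle decomposition of a closed orientable 3--manifold $M$ efficient. One is to use as few 1--handles as possible. The minimum is the {\em Heegaard genus} $g(M)$. The other, due to Scharlemann and Thompson \cite{ST}, is to interleave the 1--handles and 2--handles so that the level surfaces are as simple as possible. A decomposition that does this is {\em thin}.

A minimal genus splitting can be made locally thin by rearranging its handles, so it is natural to ask how many more handles a globally thin decomposition can need. Thompson \cite{Th} pointed out that a strongly irreducible splitting of minimal genus need not be thin. For knots, Blair and Tomova showed that Gabai's width and the number of critical points cannot always be minimized together.

\begin{thm}\cite[Theorem 1.2]{BT}
There are infinitely many knots for which a minimal bridge position has fewer critical points than a thin position.
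\end{thm}

For 3--manifolds the question is tied to the loss of genus under gluing, because a thin decomposition cuts $M$ along incompressible surfaces. Schultens and Weidmann \cite{SW} showed that this loss can be arbitrarily large. Schultens \cite{S2} bounded it linearly, but her bound involves the Euler characteristic of the cutting surface as well as $g(M)$. To our knowledge it has remained open whether the number of handles in a thin decomposition is at most a constant multiple of $g(M)$. We show that it is not.

\begin{thm}\label{thm:main}
For every $g\geq 400$ there is a closed orientable hyperbolic 3--manifold $M$ of Heegaard genus $g$ such that every thin decomposition of $M$ has at least $g^2/800$ one-handles.
\end{thm}

The theorem holds both for the original width of \cite{ST} and for the width of \cite{SSS}, which records each component of a level separately. The proof uses only the largest genus of a level, and it also applies to decompositions that are nearly thin (Theorem \ref{thm:tradeoff}). It gives a quadratic gap between bridge number and the number of maxima in a position of minimal trunk as well (Corollary \ref{cor:knots}). We do not prove a matching upper bound for general $M$, and we make no claim about Gabai's width.

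Our examples are double branched covers of highly twisted closed braids. Sweeping along the braid uses few handles, while sweeping across it gives simpler levels. The levels of the second sweep-out resemble the vertical spheres in highly twisted plats studied by Finkelstein and Moriah \cite{FM} and Wu \cite{Wu}. As in the work of Moriah and Rubinstein \cite{MR}, we view $M$ as a long Dehn filling, so that incompressible surfaces of small genus miss the cores. We then bound the genus of a surface by the rank of a matrix that depends only on how it partitions the cores. This is a topological counterpart of the cut-rank function of Oum and Seymour \cite{OS}. In a thin decomposition the bound is almost attained. That forces many incompressible levels, and leaves almost no homology that can pass from one of them to the next.

\section{Definitions and Notation}\label{sec:defin}

All manifolds and surfaces are compact and orientable. Homology has coefficients in the field $\FF$ with three elements. The closed manifold $M$ will be an irreducible rational homology sphere, so every closed connected surface in $M$ separates it.

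A {\em compression body} is obtained from $S\times I$, where $S$ is a closed connected surface, by attaching 2--handles to $S\times\{0\}$ and capping off some of the resulting spheres. The boundary components other than $S\times\{1\}$ have total genus at most $g(S)$. A {\em Heegaard surface} of a connected 3--manifold is a surface $S$ that divides it into two compression bodies, each with $S$ as $S\times\{1\}$.

A {\em generalized Heegaard splitting} $\HH$ of $M$ consists of finitely many disjoint closed connected surfaces, the {\em thin surfaces}, together with a Heegaard surface for each piece into which they cut $M$. The latter are the {\em thick surfaces}. The pieces and the thin surfaces are the vertices and edges of a tree. We let $w(\HH)$ be the largest genus of a thick surface, and we put
\[
g(\HH)=\sum_{S\text{ thick}} g(S)-\sum_{F\text{ thin}} g(F).
\]
Every thin surface has genus at most $w(\HH)$. Since a tree has one more vertex than it has edges,
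\begin{equation}\label{eq:euler}
2g(\HH)-2=\sum_{F\text{ thin}}\chi(F)-\sum_{S\text{ thick}}\chi(S).
\end{equation}
If $R$ is a connected union of pieces, their splittings can be {\em amalgamated} \cite{S1}. The result is a Heegaard splitting of $R$ whose genus is the total genus of the thick surfaces in $R$ minus that of the thin surfaces in the interior of $R$.

A {\em decomposition} of $M$ in the sense of \cite{ST} starts with 0--handles, attaches collections of 1--handles and of 2--handles alternately, and ends with 3--handles. The components of the levels between these collections form a generalized Heegaard splitting $\HH$. By \eqref{eq:euler}, $g(\HH)-1$ is the number of 1--handles minus the number of 0--handles. In particular there are at least $g(\HH)$ one-handles.

The complexity of a level is the sum of $2g(S)-1$ over its components $S$ of positive genus. The {\em width} of a decomposition is the non-increasing list of complexities of the levels that follow the collections of 1--handles. A decomposition is {\em thin} if its width is lexicographically minimal. In \cite{SSS} one lists the genera of the individual thick surfaces instead. We need only the following property, which is immediate for both definitions.
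\begin{itemize}
\item[$(*)$] If $M$ has a decomposition whose levels are connected and of genus at most $w$, where $w\geq 1$, then every thin decomposition has $w(\HH)\leq w$.
\end{itemize}

A {\em position} of a knot is an embedding on which the standard height function of $S^3$ is Morse. Its {\em trunk} \cite{Oz} is the largest number of points in which a regular level sphere meets it. A position with $b$ maxima and trunk $t$ lifts to a decomposition of the double branched cover with one 0--handle and $b-1$ one-handles. The levels of this decomposition are connected and have genus at most $t/2-1$.

We now describe the examples. Fix integers $k\geq 16$ and $m\geq 12k$. In the braid group on $m+3$ strands, with standard generators $\sigma_0,\dots,\sigma_{m+1}$, consider the word
\[
W=(\sigma_0\,\sigma_1\cdots\sigma_m\,\sigma_{m+1}\,\sigma_m\cdots\sigma_1)^k .
\]
A {\em letter} is an occurrence of a generator in $W$. For $1\leq i\leq m$, {\em row $i$} is the set of $2k$ occurrences of $\sigma_i$. We name them $v_{i,1},\dots,v_{i,2k}$ in the order in which they appear. The occurrences of $\sigma_0$ and $\sigma_{m+1}$ do not belong to any row.

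Raise each letter $v$ to a power $n_v$ so that
\begin{itemize}
\item $n_v$ is divisible by $3$,
\item $n_v$ has sign $(-1)^i$ when $v$ is an occurrence of $\sigma_i$,
\item exactly one occurrence of each generator has an odd exponent, and
\item every $|n_v|$ is large enough for Lemma \ref{lem:miss} below.
\end{itemize}
The resulting braid permutes its strands in a single cycle, so its closure $K$ is an alternating knot. Let $M$ be the double cover of $S^3$ branched over $K$. It is a rational homology sphere.

Let $\Sigma$ be the double cover of the disk branched over $m+3$ points. The generator $\sigma_i$ lifts to the Dehn twist along a curve $c_i\subset\Sigma$. The curves $c_i$ and $c_{i+1}$ meet once, and all other pairs are disjoint. Let $M_0$ be the open book with page $\Sigma$ and trivial monodromy. For each occurrence $v$ of $\sigma_i$ place a copy of $c_i$ in its own page, with the pages ordered as the letters are. Let $N$ be the exterior of the resulting link.

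The torus of $\bdd N$ belonging to $v$ has a meridian $\mu_v$ and a longitude $\ell_v$ given by the page. We orient all copies of $c_i$ in the same way. Then $M$ is the Dehn filling of $N$ along the slopes $\mu_v\pm n_v\ell_v$. Since $3$ divides $n_v$,
\begin{equation}\label{eq:mod3}
\text{the filling slope at $v$ is homologous to $\mu_v$ over $\FF$.}
\end{equation}
We say that a letter, or a row, lies in a subset of $M$ if the corresponding filling solid tori do.

\section{Preliminary results}

Let $\Gamma\subset S^2$ be the 4--valent graph that underlies the usual diagram of the closure of $W$. Its vertices are the letters. Reading off consecutive letters along each strand position shows that $\Gamma$ is obtained from the cylindrical grid $\{0,\dots,m+1\}\times\mathbb{Z}/2k$ by contracting alternate edges in each of the two end circles. The letter $v_{i,j}$ is the vertex $(i,j)$. The knot $K$ is obtained by replacing each vertex of $\Gamma$ by a twist region.

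\begin{lemma}\label{lem:upper}
The knot $K$ has a position of trunk at most $2k+6$. Hence $M$ has a decomposition whose levels are connected and of genus at most $k+2$.
\end{lemma}

\begin{proof}
Draw $\Gamma$ on a round sphere in $\mathbb{R}^3$ with the circles of the grid horizontal. Tilt each circle slightly, so that it has one minimum and one maximum, all edges are monotone, and the vertices are at distinct heights. A regular horizontal plane then meets $\Gamma$ in at most $2k+2$ points.

Replace each vertex by a very small copy of its twist region. This is a rational tangle. It can therefore be arranged as two minima, followed by braiding, followed by one maximum for each edge that arrives from below. The number of points in a level increases by at most four.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
The interior of $N$ has a complete hyperbolic metric of finite volume.
\end{lemma}

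\begin{proof}
The dual graph of $\Gamma$ is the cylindrical grid $\{0,\dots,m\}\times\mathbb{Z}/2k$ together with two more vertices, each joined to alternate vertices of one end circle. It is 3--connected and bipartite, its faces are quadrilaterals, and every cycle of length four bounds a face. So every other cycle has length at least six.

Rivin's theorem \cite{Ri} says that exterior dihedral angles in $(0,\pi)$ are realized by a convex ideal polyhedron if they sum to $2\pi$ around each face of the dual graph and to more than $2\pi$ around every other simple cycle. Hence $\Gamma$ is the 1--skeleton of a right-angled ideal polyhedron. The double of this polyhedron is $S^3$ minus the vertices of $\Gamma$, with cone angle $\pi$ along the edges. Its double cover branched over the edges is a complete hyperbolic manifold of finite volume. This cover is the interior of $N$, because the filling solid tori of $M$ are the preimages of balls around the twist regions.
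\end{proof}

\begin{lemma}\label{lem:miss}
If every $|n_v|$ is sufficiently large, then $M$ is hyperbolic and has the following property. Any closed incompressible surface $\mcF\subset M$ whose components have genus between $1$ and $2k$ can be isotoped into the interior of $N$.
\end{lemma}

\begin{proof}
Fix disjoint horospherical neighborhoods of the cusps of $N$ and let $\nu$ be their number. Take the exponents so large that all filling slopes have length greater than $24k\nu$ and that $M$ is hyperbolic. The latter is possible by Thurston's Dehn surgery theorem.

Isotope $\mcF$ to meet the filling solid tori in as few meridian disks as possible. Since $M$ is irreducible, a compressing disk for $\mcF\cap N$ would allow us to remove some of them. So $\mcF\cap N$ is incompressible. It has no annulus components and $\bdd N$ consists of tori, so it is also $\bdd$-incompressible.

Suppose a component $F$ of $\mcF\cap N$ has $b\geq 1$ boundary curves. At least $b/\nu$ of them lie on one torus. By a theorem of Agol \cite[Theorem 5.1]{Ag} and Lackenby \cite{La}, the boundary curves of an essential surface $F$ on an embedded cusp have total length at most $6|\chi(F)|$. Therefore
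\[
24kb<6(4k-2+b)\leq 24kb,
\]
a contradiction.
\end{proof}

The next lemma is standard. We include a proof since we must control $w(\HH)$ and $g(\HH)$ at the same time.

\begin{lemma}\label{lem:reduce}
For every generalized Heegaard splitting $\HH$ of $M$ there is another, $\HH'$, with $w(\HH')\leq w(\HH)$ and $g(\HH')\leq g(\HH)$, whose thin surfaces are incompressible and have positive genus.
\end{lemma}

\begin{proof}
Among the splittings that satisfy the two inequalities, choose $\HH'$ to minimize first $\sum g(F)^2$ over the thin surfaces and then the number of thin surfaces.

A thin sphere bounds a ball. Discard the sphere and all surfaces inside the ball, and add the ball to the compression body on the other side. This lowers $g(\HH')$ by the genus of the amalgamated splitting of the ball, which is non-negative. It contradicts the choice of $\HH'$, so there are no thin spheres.

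If a thin surface is compressible, an innermost circle argument shows that some piece has compressible boundary. By Casson and Gordon \cite[Lemma 1.1]{CG}, that piece has a compressing disk for its boundary which meets its thick surface in a single curve. Cut the piece and its Heegaard splitting along this disk. Attach the neighborhood of the disk to the adjacent piece as a 2--handle. The thick surface of the adjacent piece is still a Heegaard surface. The net effect is to compress one thin surface and one thick surface, so $w(\HH')$ does not increase, and $g(\HH')$ is unchanged by \eqref{eq:euler}. But $\sum g(F)^2$ decreases, a contradiction.
\end{proof}

\section{Surfaces that separate two rows}\label{sec:rows}

For $x\in H_2(N,\bdd N)$ let $\bdd_v x$ be the part of $\bdd x$ on the torus of $v$. It is a combination of $\mu_v$ and $\ell_v$. If $S$ is a closed connected surface in the interior of $N$, then $x$ determines a class $x\cap S\in H_1(S)$.

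\begin{lemma}\label{lem:form}
Let $X$ be the set of letters on one side of $S$. For all $x,y\in H_2(N,\bdd N)$,
\[
(x\cap S)\cdot(y\cap S)=\pm\sum_{v\in X}\bdd_vx\cdot\bdd_vy .
\]
The same sum taken over all letters is zero.
\end{lemma}

\begin{proof}
In an oriented 3--manifold, the boundaries of two relative 2--cycles have intersection number zero on the boundary. Apply this to the part of $N$ on the given side of $S$, and then to $N$ itself.
\end{proof}

In particular $x\cap S$ and $y\cap S$ are orthogonal whenever $\bdd x$ and $\bdd y$ lie on disjoint sets of tori. We will use two families of classes.

For $0\leq i\leq m+1$, take an arc across the disk that separates the first $i+1$ branch points from the others. One of its lifts to $\Sigma$ meets $c_i$ once and misses the other curves of the chain. This lift sweeps out a sphere in $M_0$. Let $D_i$ be the part of the sphere in $N$. Then $\bdd_vD_i=\pm\mu_v$ if $v$ is an occurrence of $\sigma_i$, and $\bdd_vD_i=0$ otherwise.

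For $1\leq i\leq m$ and $1\leq j\leq 2k-1$, consider the annulus swept out by $c_i$ between the pages of $v_{i,j}$ and $v_{i,j+1}$. Let $A_{i,j}$ be the part of it in $N$. Its boundary is $\ell_{v_{i,j+1}}-\ell_{v_{i,j}}$ together with a term $\pm\mu_v$ for each occurrence $v$ of $\sigma_{i\pm1}$ between these two letters.

\begin{lemma}\label{lem:genus}
The longitudes of row $i$ all represent the same class $\gamma_i\in H_1(M)$. Intersection with $D_i$ induces a homomorphism $\delta_i\colon H_1(M)\to\FF$, with $\delta_i(\gamma_i)\neq0$ and $\delta_i(\gamma_{i'})=0$ for $i'\neq i$. Moreover $g(M)=m+2$, and $K$ has bridge number $m+3$.
\end{lemma}

\begin{proof}
By \eqref{eq:mod3}, $H_1(M)$ is the quotient of $H_1(N)$ by the classes $\mu_v$. The first statement now follows from the formula for $\bdd A_{i,j}$. The surface $D_i$ has intersection number zero with every $\mu_v$. It has non-zero intersection number with $\ell_v$ exactly when $v$ is an occurrence of $\sigma_i$. This gives the second statement and shows that $\delta_0,\dots,\delta_{m+1}$ are independent. Hence $g(M)\geq m+2$. The closed braid is a position of $K$ with $m+3$ maxima, which gives both equalities.
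\end{proof}

Consider the rectangular grid with vertices $v_{i,j}$, for $1\leq i\leq m$ and $1\leq j\leq 2k$. To the square $q$ with corners in rows $i,i+1$ and columns $j,j+1$ we assign the class
\[
A_q=\begin{cases}A_{i,j}&\text{if $j$ is odd,}\\ A_{i+1,j}&\text{if $j$ is even.}\end{cases}
\]
If $j$ is odd, the part of $W$ between $v_{i,j}$ and $v_{i,j+1}$ is $\sigma_{i+1}\cdots\sigma_{m+1}\cdots\sigma_{i+1}$. If $j$ is even, the part between $v_{i+1,j}$ and $v_{i+1,j+1}$ is $\sigma_i\cdots\sigma_0\cdots\sigma_i$. So $\bdd A_q$ lies on the four corners of $q$. For odd $j$ it consists of longitudes in row $i$ and meridians in row $i+1$, and for even $j$ the roles are exchanged.

It follows that two squares with exactly one common corner have the same slope there. Two squares with a common edge have a meridian and a longitude at each end of that edge. Call an edge of the grid {\em cut} by $S$ if its ends lie on opposite sides of $S$. By Lemma \ref{lem:form}, for distinct squares $q$ and $q'$,
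\begin{equation}\label{eq:cut}
(A_q\cap S)\cdot(A_{q'}\cap S)\neq0\quad\Longleftrightarrow\quad q\text{ and }q'\text{ share a cut edge.}
\end{equation}
Indeed, the two ends of a common edge contribute non-zero terms whose sum is zero, and no other letter contributes.

We say that $S$ {\em separates} two rows if one lies entirely on each side of $S$.

\begin{lemma}\label{lem:path}
Suppose $S$ separates rows $a$ and $b$. Then there are squares $q_1,\dots,q_L$ between these rows such that
\begin{itemize}
\item $L\geq 2k-1$,
\item the intersection matrix of the classes $A_{q_s}\cap S$ has rank at least $L-1$, and
\item the corners of the squares lie in at most $L-2k+3$ rows.
\end{itemize}
In particular $g(S)\geq k-1$.
\end{lemma}

\begin{proof}
Every edge path from row $a$ to row $b$ contains a cut edge. By planar duality there is a sequence of squares between these rows, running from the first column of squares to the last, in which consecutive squares share a cut edge. Let $q_1,\dots,q_L$ be a shortest such sequence. Then squares that are not consecutive share no cut edge. By \eqref{eq:cut} the intersection matrix is tridiagonal, and all entries next to the diagonal are non-zero. So its rank is at least $L-1$.

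There are $2k-1$ columns of squares. Hence at least $2k-2$ of the $L-1$ steps change column, and at most $L-2k+1$ steps change row. The first square meets two rows, so all the squares together meet at most $L-2k+3$. Finally $2g(S)\geq L-1\geq 2k-2$.
\end{proof}

If $g(S)$ is close to $k$, the classes found in Lemma \ref{lem:path} fill up almost all of $H_1(S)$. The next two lemmas exploit this. Say that $S$ {\em carries} row $i$ if $\gamma_i$ is in the image of $H_1(S)\to H_1(M)$.

\begin{lemma}\label{lem:carry}
The surface $S$ carries at most $2g(S)$ rows. If $S$ separates two rows, it carries at most $2g(S)-2k+4$.
\end{lemma}

\begin{proof}
Suppose $S$ carries $h$ rows. By Lemma \ref{lem:genus} the corresponding $\delta_i$ restrict to independent functionals on $H_1(S)$. So the corresponding classes $D_i\cap S$ are independent, and $h\leq 2g(S)$.

If $S$ separates two rows, let $V\subset H_1(S)$ be the span of the classes given by Lemma \ref{lem:path}. Then $\dim V\geq L-1$. If row $i$ contains no corner of these squares, then $D_i\cap S\in V^\perp$ by Lemma \ref{lem:form}. Therefore
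\[
2g(S)=\dim V+\dim V^\perp\geq (L-1)+h-(L-2k+3)=h+2k-4. \qedhere
\]
\end{proof}

From now on fix an integer $e$ with $0\leq e\leq k/8-2$. Starting from row $1$, form $\lfloor m/(2e+6)\rfloor$ {\em blocks}, each consisting of $2e+5$ consecutive rows and followed by one unused row. A surface {\em splits} a block if it separates two rows of that block.

\begin{lemma}\label{lem:between}
Let $F$ and $F'$ be disjoint closed connected surfaces in the interior of $N$, each of genus at most $k+e$, that split distinct blocks $B$ and $B'$ respectively. Let $R$ be the submanifold of $M$ bounded by $F\cup F'$. Then every Heegaard splitting of $R$ has genus at least $g(F)+k/2$.
\end{lemma}

\begin{proof}
If $F$ and $F'$ lie in the same compression body, the genus is at least $g(F)+g(F')\geq g(F)+k-1$. Otherwise a splitting of genus $h$ builds $R$ from $F\times I$ using $h-g(F)$ one-handles and some handles of higher index. So it suffices to find $k/2$ independent homomorphisms $H_1(R)\to\FF$ that vanish on $H_1(F)$.

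Let $\mcA\subset H_2(N,\bdd N)$ be the span of all $A_{i,j}$ with row $i$ in $B'$. Call a letter {\em near} if it lies on the same side of $F'$ as $R$, and {\em far} otherwise. Let $\mcA_{\rm near}$ be the subspace of those $x\in\mcA$ for which the longitudes occurring in $\bdd x$ all belong to near letters. Define $\mcA_{\rm far}$ in the same way.

\medskip
{\bf Claim 1:} The image of $\mcA_{\rm far}$ in $H_1(F')$ has dimension at least $k-2e-6$.

Recording the coefficients of the longitudes identifies the span of $A_{i,1},\dots,A_{i,2k-1}$ with the space of vectors in $\FF^{2k}$ whose entries sum to zero. In this space, the vectors supported on near letters and those supported on far letters together span a subspace of codimension at most one. So $\mcA_{\rm near}+\mcA_{\rm far}$ has codimension at most $2e+5$ in $\mcA$.

Let $V$, $V_{\rm near}$ and $V_{\rm far}$ be the images of the three spaces in $H_1(F')$. Since $F'$ splits $B'$, the intersection form on $V$ has rank at least $2k-2$ by Lemma \ref{lem:path}. At a far letter, the boundary of any element of $\mcA_{\rm near}$ is a multiple of the meridian. Lemma \ref{lem:form}, applied to the far side, shows that $V_{\rm near}$ is isotropic. Its codimension in $V$ is therefore at least $k-1$. That codimension is also at most $\dim V_{\rm far}+2e+5$, which proves the claim.

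\medskip
{\bf Claim 2:} The image of $\mcA$ in $H_1(F)$ has dimension at most $2e+2$.

Since $F$ splits $B$, the classes $A_q\cap F$, for squares $q$ with all corners in $B$, span a subspace of dimension at least $2k-2$. An unused row lies between $B$ and $B'$, so no element of $\mcA$ has boundary on a letter of $B$. By Lemma \ref{lem:form} the image of $\mcA$ is orthogonal to this subspace. Its dimension is at most $2(k+e)-(2k-2)$, as claimed.

\medskip
Let $\mcA_0$ be the space of those $x\in\mcA_{\rm far}$ with $x\cap F=0$. By the two claims, its image in $H_1(F')$ has dimension at least $k-4e-8\geq k/2$.

Let $x\in\mcA_0$. Every letter $v$ that lies in $R$ is near, so $\bdd_vx$ is a multiple of $\mu_v$. Hence intersection with $x$ is a homomorphism $H_1(R\cap N)\to\FF$ that vanishes on these $\mu_v$. By \eqref{eq:mod3} it descends to $H_1(R)$. It vanishes on $H_1(F)$, and on $H_1(F')$ it is intersection with $x\cap F'$. The intersection form of $F'$ is non-degenerate, so we obtain at least $k/2$ independent homomorphisms.
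\end{proof}

\section{Counting handles}

We can now show that a generalized Heegaard splitting with simple levels contains many surfaces to which Lemma \ref{lem:between} applies.

\begin{thm}\label{thm:tradeoff}
Let $M$ be the manifold of Section \ref{sec:defin}, and let $e$ be an integer with $0\leq e\leq k/8-2$. Every generalized Heegaard splitting $\HH$ of $M$ with $w(\HH)\leq k+e$ satisfies
\[
g(\HH)\geq\frac{k^2}{e+3}.
\]
\end{thm}

\begin{proof}
Put $w=k+e$. Then $w\leq 9k/8$, so $w<2k-2$ and $2w<m$. By Lemmas \ref{lem:reduce} and \ref{lem:miss} we may assume that the thin surfaces lie in the interior of $N$. We may assume the same of each thick surface. To see this, move a spine of one of its compression bodies off the filling solid tori by general position, and push the thick surface close to that spine.

Let $T$ be the tree whose vertices are the pieces and whose edges are the thin surfaces. Every letter lies in one piece. For $1\leq i\leq m$ let $T_i$ be the smallest subtree that contains the pieces in which the letters of row $i$ lie. Two of these subtrees are disjoint exactly when some thin surface separates the corresponding rows. We will use Helly's property for trees: finitely many subtrees that meet pairwise have a common vertex.

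\medskip
{\bf Claim 1:} If a vertex lies in $T_i$, its thick surface carries row $i$. In particular each vertex lies in at most $2w$ of the $T_i$.

Let $Y$ be the piece. Either $Y$ contains a letter of row $i$, or some component of $\bdd Y$ has letters of row $i$ on both sides. In the first case $\gamma_i$ is in the image of $H_1(Y)$. In the second case this follows from Lemma \ref{lem:genus} and the Mayer--Vietoris sequence. The homology of the thick surface maps onto $H_1(Y)$, so it carries row $i$. The last statement follows from Lemma \ref{lem:carry}.

\medskip
Call an edge of $T$ {\em large} if its thin surface separates two rows.

\medskip
{\bf Claim 2:} The large edges form a non-empty path $P$ that meets every $T_i$. Each interior vertex of $P$ lies in at most $2e+4$ of the $T_i$.

If there were no large edge, all $m$ subtrees would have a common vertex, contrary to Claim 1. An edge that lies between two large edges is large, so the large edges form a subtree $P$.

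By Lemma \ref{lem:path} the surface of a large edge has genus at least $k-1$. Since $w<2k-2$, no compression body of $\HH$ has two such surfaces in its boundary. So at most two large edges meet at any vertex, and $P$ is a path. At an interior vertex of $P$ the two large edges lie on opposite sides of the thick surface, and there is an entire row beyond each. Thus the thick surface separates two rows. By Lemma \ref{lem:carry} it carries at most $2e+4$ rows, and Claim 1 gives the stated bound.

Finally suppose $T_i$ misses $P$. An edge between $T_i$ and $P$ has row $i$ on one side. Its other side contains a whole side of some large edge, and hence an entire row. So this edge is large but not in $P$, a contradiction.

\medskip
{\bf Claim 3:} There are $r\geq 1+2k/(e+3)$ distinct thin surfaces that split distinct blocks.

Suppose no thin surface splits a given block. Then the $2e+5$ subtrees of its rows meet pairwise, and each meets $P$. So they have a common vertex on $P$. By Claim 2 this vertex is an endpoint of $P$. By Claim 1 there are therefore at most $4w/(2e+5)$ such blocks.

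Let $r$ be the number of the remaining blocks. We have $4w/(2e+5)\leq 6k/(2e+6)$, and $2e+6\leq k/2$ since $k\geq16$. Therefore
\[
r-1\geq \frac{12k}{2e+6}-\frac{6k}{2e+6}-2\geq\frac{5k}{2e+6}\geq\frac{2k}{e+3}.
\]
Choose a thin surface that splits each of these blocks. No thin surface $F$ splits two blocks. If it did, Lemmas \ref{lem:form} and \ref{lem:path} would give two orthogonal subspaces of $H_1(F)$, on each of which the intersection form has rank at least $2k-2$. This would force $g(F)\geq 2k-2>w$. So the chosen surfaces are distinct, which proves the claim.

\medskip
The chosen surfaces are edges of $P$. Number them $F_1,\dots,F_r$ in their order along $P$. They cut $M$ into submanifolds $R_0,\dots,R_r$, where $R_t$ is bounded by $F_t\cup F_{t+1}$ for $0<t<r$. Let $h_t$ be the genus of the amalgamated splitting of $R_t$. Then
\[
g(\HH)=h_0+\sum_{t=1}^{r}\bigl(h_t-g(F_t)\bigr).
\]
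The terms $h_0$ and $h_r-g(F_r)$ are non-negative. Each of the other $r-1$ terms is at least $k/2$ by Lemma \ref{lem:between}. So $g(\HH)\geq (r-1)k/2\geq k^2/(e+3)$.
\end{proof}

The main theorem is the case $e=2$.

\begin{mainthm}
For every $g\geq 400$ there is a closed orientable hyperbolic 3--manifold $M$ of Heegaard genus $g$ such that every thin decomposition of $M$ has at least $g^2/800$ one-handles.
\end{mainthm}

\begin{proof}
Put $m=g-2$ and $k=\lfloor m/12\rfloor$, so that $k\geq 33$ and $2\leq k/8-2$. The manifold $M$ of Section \ref{sec:defin} is hyperbolic by Lemma \ref{lem:miss} and has Heegaard genus $g$ by Lemma \ref{lem:genus}. Let $\HH$ come from a thin decomposition of $M$. By Lemma \ref{lem:upper} and property $(*)$, $w(\HH)\leq k+2$. By Theorem \ref{thm:tradeoff} the number of 1--handles is at least
\[
g(\HH)\geq\frac{k^2}{5}\geq\frac{(g-13)^2}{720}\geq\frac{g^2}{800}. \qedhere
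\]
\end{proof}

Positions of $K$ lift to decompositions of $M$, so the same gap occurs for knots.

\begin{cor}\label{cor:knots}
For every $g\geq 400$ there is an alternating knot of bridge number $g+1$ such that every position of minimal trunk has more than $g^2/800$ maxima.
\end{cor}

\begin{proof}
Let $K$ be the branch set of the manifold in the previous proof. Its bridge number is $g+1$ by Lemma \ref{lem:genus}. By Lemma \ref{lem:upper} a position of minimal trunk has trunk at most $2k+6$. If it has $b$ maxima, it lifts to a generalized Heegaard splitting with $w(\HH)\leq k+2$ and $g(\HH)=b-1$. Theorem \ref{thm:tradeoff} gives $b-1\geq k^2/5\geq g^2/800$.
\end{proof}

\end{document}
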